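\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{assumps}[equation]{Assumptions}
\newtheorem{defn}[equation]{Definition}
\newtheorem{facts}[equation]{Facts}
\newtheorem{eg}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\iso}{\cong}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pref}[1]{\textup{(\ref{#1})}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Stability of Cayley graphs]{Stability of Cayley graphs on abelian groups \\ with a cyclic Sylow 2-subgroup}
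\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph~$X$ is \emph{stable} if every automorphism of $X \times K_2$ comes from the two factors. D.\,Witte Morris proved that connected, twin-free Cayley graphs on abelian groups of odd order are stable. We extend this to a necessary and sufficient condition for stability on every finite abelian group whose Sylow $2$-subgroup is cyclic. For cyclic groups, we obtain a complete classification of the unstable circulant graphs: a connected, nonbipartite, twin-free graph $\Cay(\ZZ_n;S)$ is unstable if and only if $n$~is even and either $S$ satisfies an explicit periodicity condition, or the graph is isomorphic to $\Cay(\ZZ_n; S + n/2)$.
\end{abstract}


\maketitle

\section{Introduction} \label{IntroSect}

For a graph~$X$, let $BX = X \times K_2$ be its \emph{canonical bipartite double cover}. This has vertex set $V(X) \times \{0,1\}$, and has an edge from $(v,0)$ to $(w,1)$ whenever $vw$ is an edge of~$X$. One calls $X$ \emph{stable} if $\Aut BX$ is no larger than its obvious subgroup $\Aut X \times S_2$. The question is of interest only when $X$ is connected, nonbipartite, and \emph{twin-free} (distinct vertices have distinct neighbourhoods). All of our graphs are finite, and they may have loops.

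For a subset $S = -S$ of an abelian group~$G$, the \emph{Cayley graph} $\Cay(G;S)$ has vertex set~$G$, with $x$ adjacent to~$y$ when $y - x \in S$. It is a \emph{circulant} if $G$ is cyclic. B.\,Fernandez and A.\,Hujdurovi\'c \cite{FH} showed that connected, twin-free circulants of odd order are stable, and D.\,Witte Morris \cite{Morris} proved the same for all abelian groups of odd order. (See \cite{RWX} for digraphs.)

In even order, the problem has remained open even for circulants. S.\,Wilson \cite{Wilson} conjectured a classification, but Y.-L.\,Qin, B.\,Xia, and S.\,Zhou found a counterexample, and asked for the correct list \cite[Problem~1.2]{QXZ}. Further sufficient conditions for instability were given by A.\,Hujdurovi\'c, \DJ.\,Mitrovi\'c, and D.\,Witte Morris \cite{HMM} and by J.\,Zhang \cite{Zhang}. Classifications are known for circulants of order~$2p$ \cite{HMM}, of order~$2p^e$ \cite{HK}, of square-free order \cite{Bychawski}, and of valency at most~$7$ \cite{HMM7}.

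We extend the theorem of Witte Morris to all abelian groups with a cyclic Sylow $2$-subgroup, and we settle the problem for all circulants.

\begin{defn} \label{SwitchDefn}
Let $X = \Cay(G;S)$, where $G$ is a finite abelian group with a cyclic Sylow $2$-subgroup.
\begin{enumerate}
\item $G_j$ is the set of elements of~$G$ whose order is $2^j$ times an odd number.
\item If $|G|$ is even, then $b$ is the unique element of order~$2$ in~$G$, and $K$ is the subgroup generated by $b$ and $S \setminus (S+b)$.
\item If $\Delta$ is a union of cosets of~$K$, then $X^\Delta$ is obtained from~$X$ by replacing the subgraph induced on each coset of~$K$ in~$\Delta$ with the subgraph that $\Cay(G;S+b)$ induces on that coset.
\end{enumerate}
Since $S$ and $S+b$ agree outside~$K$, we have $X^G = \Cay(G;S+b)$.
\end{defn}

\begin{thm} \label{Main}
Let $X = \Cay(G;S)$ be a connected, nonbipartite, twin-free Cayley graph on a finite abelian group whose Sylow $2$-subgroup is cyclic. Then $X$ is unstable if and only if\/ $|G|$ is even and either:
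\begin{enumerate}
\item \label{Main-period}
there exist $j \ge 1$, with $2^j$ dividing~$|G|$, and a nontrivial subgroup~$Q$ of~$G$, with $|Q| \neq 2$ if $j = 1$, such that
\[ (S \setminus G_j) + Q \subseteq S \cup G_j , \]
or
\item \label{Main-switch}
$X \iso X^\Delta$ for some nonempty union~$\Delta$ of cosets of~$K$.
\end{enumerate}
\end{thm}

The case of a trivial Sylow $2$-subgroup is the theorem of~\cite{Morris}. For circulants, only one set~$\Delta$ needs to be considered:

\begin{thm} \label{Circulant}
If $G$ is cyclic, or if\/ $|G:K|$ is a power of\/~$2$, then condition~\pref{Main-switch} of Theorem~\ref{Main} can be replaced with
\[ X \iso \Cay(G; S+b) . \]
In particular, a connected, nonbipartite, twin-free circulant\/ $\Cay(\ZZ_n;S)$ is unstable if and only if $n$ is even and either condition~\pref{Main-period} holds or\/ $\Cay(\ZZ_n;S) \iso \Cay(\ZZ_n; S + n/2)$.
\end{thm}

If $n \equiv 2 \pmod 4$, then $j = 1$, and $Q$ can be replaced with a nontrivial subgroup of odd order. This gives the following statement, which was known for $n = 2p^e$ \cite{HK} and for square-free~$n$ \cite{Bychawski}.

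\begin{cor}
Let $X = \Cay(\ZZ_n;S)$ be connected, nonbipartite, and twin-free, with $n \equiv 2 \pmod 4$. Then $X$ is unstable if and only if either $S \cap 2\ZZ_n$ is fixed by translation by some nonzero element of\/~$2\ZZ_n$, or $X \iso \Cay(\ZZ_n; S + n/2)$.
\end{cor}

\begin{eg}
Both alternatives in Theorem~\ref{Main} are needed. The graph $\Cay(\ZZ_8; \{\pm1, \pm3, 4\})$ satisfies~\pref{Main-period}, with $j = 1$ and $Q = \langle 2 \rangle$, but it does not satisfy~\pref{Main-switch}, because $X^\Delta$ has loops. The graph $\Cay(\ZZ_{10}; \{\pm1,\pm2\})$ does not satisfy~\pref{Main-period}, but it satisfies~\pref{Main-switch}, because $3S = S + 5$.
\end{eg}

\begin{rems} \leavevmode
\begin{enumerate}
\item For circulants, the sufficiency of the two conditions is due to Hujdurovi\'c, Mitrovi\'c, and Witte Morris \cite[Thm.~3.2(2) and Prop.~3.7]{HMM}, who generalized Wilson's constructions. What is new is their necessity. It answers the question, discussed in the introduction of~\cite{Zhang}, of whether the conditions of~\cite{HMM} are complete. It also shows that the conditions in \cite[Prop.~3.12]{HMM} and~\cite{Zhang} yield no additional connected, nonbipartite, twin-free examples.
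\item Isomorphism of circulants can be tested in polynomial time \cite{Muzychuk}, so Theorem~\ref{Circulant} decides the stability of $\Cay(\ZZ_n;S)$ in time polynomial in~$n$.
\item We do not know whether $\Delta = G$ suffices for every group in Theorem~\ref{Main}, and we make no claim about groups whose Sylow $2$-subgroup is not cyclic.
\end{enumerate}
\end{rems}

The paper is arranged as follows:
\begin{enumerate}
\item[\S\ref{IntroSect}.] Introduction
\item[\S\ref{ReviewSect}.] Review of invariant sets
\item[\S\ref{OddSect}.] A lemma on the odd part
\item[\S\ref{SplitSect}.] Split elements
\item[\S\ref{OrbitSect}.] A crucial proposition
\item[\S\ref{PfSect}.] Proof of the main theorem
\item[\S\ref{CircSect}.] Circulant graphs (proof of Theorem~\ref{Circulant})
\end{enumerate}

\section{Review of invariant sets} \label{ReviewSect}

We use Schur's method, which was applied to stability in~\cite{HK}.

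\begin{defn}
Let $D$ be a finite abelian group, let $A$ be a group of permutations of~$D$ that contains every translation $t_x \colon y \mapsto y + x$, and let $A_0$ be the stabilizer of~$0$. The orbits of~$A_0$ are \emph{basic sets}, and a union of basic sets is \emph{invariant}. For $Y \subseteq D$, we let $\rad Y = \{\, h \in D \mid Y + h = Y \,\}$, and we identify $Y$ with the element $\sum_{y \in Y} [y]$ of the group ring~$\ZZ[D]$.
\end{defn}

\begin{facts} \label{Facts} \leavevmode
\begin{enumerate}
\item $Y$ is invariant if and only if $\gamma(x + Y) = \gamma(x) + Y$ for all $\gamma \in A$ and $x \in D$.
\item Hence, if $Y$ and~$Y'$ are invariant, then so are $Y + Y'$, $\langle Y \rangle$, $\rad Y$, and $\{\, h \mid Y + h \subseteq Y' \,\}$. Also, $A$ permutes the cosets of any invariant subgroup.
\item \label{Facts-normal}
The orbit of~$0$ under a normal subgroup of~$A$ is an invariant subgroup of~$D$.
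\item \label{Facts-ring}
The elements of~$\ZZ[D]$ whose coefficients are constant on each basic set form a subring, the \emph{Schur ring} of~$A$ \cite[Thm.~24.1]{Wielandt}.
\item \label{Facts-mult}
Multiplication by any integer prime to~$|D|$ permutes the basic sets \cite[Thm.~23.9]{Wielandt}.
\end{enumerate}
\end{facts}

\begin{notation} \label{Notn}
Let $X = \Cay(G;S)$ be as in Theorem~\ref{Main}.
\begin{enumerate}
\item $G = C \times H$, where $C$ is a cyclic $2$-group and $|H|$ is odd. The subgroup of order~$2^r$ in~$C$ is~$C_r$.
\item $D = G \times \langle a \rangle$, where $a$ has order~$2$, and $T = S + a$. Thus $BX = \Cay(D;T)$.
\item $P = C \times \langle a \rangle$. Each $x \in D$ is written $x = x_P + x_H$, with $x_P \in P$ and $x_H \in H$. We say that $x$ has \emph{level}~$j$ if $x_P$ has order~$2^j$.
\item $A = \Aut BX$, and $O$ is the basic set that contains~$a$.
\item $E$ is the largest invariant subgroup of~$H$, and $E_r = E + C_r$. Note that $E$ contains every invariant subset of~$H$.
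\end{enumerate}
\end{notation}

The set~$T$ is invariant. So are $G$ and $G + a$, because they form the bipartition of the connected graph~$BX$. It follows that $\Aut X \times S_2$ is the centralizer of~$t_a$ in~$A$, so
\[ \text{$X$ is stable} \iff \text{$t_a$ is central in~$A$} \iff O = \{a\} . \]

\section{A lemma on the odd part} \label{OddSect}

The first paragraph of the next proof is the walk-counting argument of Witte Morris \cite{Morris}, applied separately to each coset of~$H$.

\begin{lem} \label{OddLem}
Assume that condition~\pref{Main-period} of Theorem~\ref{Main} does not hold. If $\gamma \in A$, and $\gamma(x) - x \in H$ for all $x \in D$, then $\gamma$ commutes with~$t_a$.
\end{lem}

\begin{proof}
For $w \in P$, let $T_w = T \cap (w + H)$ and $R_w = H \cap \rad T_w$. Then $\gamma$ is an automorphism of the Cayley digraph $\Cay(D;T_w)$. Choose a power~$m$ of~$2$, such that $m \ge |P|$ and $m \equiv 1 \pmod{|H|}$. In $\ZZ[D]$, we have
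\[ (T_w)^m \equiv \sum_{y \in T_w} [my] = \sum_{y \in T_w} [y - w] \pmod 2 . \]
Since $\gamma$ preserves the number of walks of length~$m$ between two vertices, it is therefore also an automorphism of $\Cay(D; T_w - w)$. Hence
\[ \gamma(x) + T_w = \gamma(x + T_w) = \gamma(x + w) + (T_w - w) . \]
Thus, the function $\varphi(x) = \gamma(x) - x$ from $D$ to~$H$ satisfies
\begin{equation} \label{Diff}
\varphi(x + w) - \varphi(x) \in R_w \quad \text{for all $x \in D$ and $w \in P$.}
\end{equation}

Suppose $\gamma$ does not commute with~$t_a$, so $\psi(x) = \varphi(x+a) - \varphi(x)$ is not identically zero. Choose a subgroup~$U$ of~$P$ that is maximal with the property that
\[ \psi_U(x) = \sum_{u \in U} \psi(x + u) \]
is not identically zero, and fix a nonzero value $q = \psi_U(x_0)$. Since $\psi(x + a) = -\psi(x)$, we have $a \notin U$. Let $w \in P \setminus U$, and let $d$ be the index of~$U$ in $U + \langle w \rangle$. The function~$\psi_U$ inherits property~\eqref{Diff}, so
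\[ 0 = \psi_{U + \langle w \rangle}(x_0) = \sum_{i=0}^{d-1} \psi_U(x_0 + iw) \equiv dq \pmod{R_w} . \]
Since $d$ is a power of~$2$, we conclude that $T_w + q = T_w$ for every $w \in P \setminus U$.

If $U \subseteq G$, this implies $S + q = S$, which is impossible because $X$ is twin-free. So $g + a \in U$ for some $g \in C$, and $g$ has order~$2^j$ with $j \ge 1$. Every $g' \in C$ with $g' + a \in U$ has this same order. (Otherwise, one of $g$ and~$g'$ is an even multiple of the other, so it is in~$U$, which forces $a \in U$.) Therefore $(S \setminus G_j) + q = S \setminus G_j$. So condition~\pref{Main-period} holds with $Q = \langle q \rangle$, a contradiction.
\end{proof}

\begin{cor} \label{ChainCor}
Assume that condition~\pref{Main-period} of Theorem~\ref{Main} does not hold.
\begin{enumerate}
\item \label{ChainCor-commute}
Every conjugate of~$t_a$ in~$A$ commutes with~$t_e$, for all $e \in E$.
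\item \label{ChainCor-P}
If there is a chain $E = N_0 < N_1 < \cdots < N_s$ of invariant subgroups, each of index~$2$ in the next, such that $a \in N_s$, then $O \subseteq P \cap N_s$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Gamma$ be the kernel of the action of~$A$ on~$D/E$, and let $\Lambda$ be generated by the conjugates of~$t_a$. By the lemma, $t_a$ centralizes the normal subgroup~$\Gamma$, so $\Lambda$ does too. This proves~\pref{ChainCor-commute}.

For~\pref{ChainCor-P}, let $\Lambda_i$ be the kernel of the action of~$\Lambda$ on $D/N_i$. Then $\Lambda_s = \Lambda$, each $\Lambda_i/\Lambda_{i-1}$ is a $2$-group, and $\Lambda_0 = \Lambda \cap \Gamma$ is central in~$\Lambda$. So $\Lambda$ is nilpotent. Since it is generated by involutions, it is a $2$-group. By Fact~\ref{Facts}\pref{Facts-normal}, the $\Lambda$-orbit of~$0$ is an invariant $2$-subgroup of~$D$. It contains~$a$, so it contains~$O$.
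\end{proof}

\section{Split elements} \label{SplitSect}

\begin{assumps}
In this section and the next, $|G|$ is even.
\end{assumps}

\begin{defn}
An element~$x$ of a set $Y \subseteq D$ is a \emph{split element} of~$Y$ if $x + b \notin Y$. We let
\[ Y^{[2]} = \{\, 2x \mid \text{$x$ is a split element of~$Y$} \,\} . \]
\end{defn}

A basic set~$Y$ lies in one coset of~$G$, and two distinct elements of that coset have the same double precisely when they differ by~$b$. So $Y^2 \equiv Y^{[2]} \pmod 2$ in $\ZZ[D]$. By Fact~\ref{Facts}\pref{Facts-ring}, this implies that $Y^{[2]}$ is invariant (cf.\ \cite[Thm.~23.9]{Wielandt}).

\begin{lem} \label{SplitLem}
Let $x$ be a split element of a basic set~$Y$, and let $j$ be its level.
\begin{enumerate}
\item \label{SplitLem-level}
If $j \ge 2$, then the split elements of~$Y$ are precisely its elements of level~$j$.
\item \label{SplitLem-star}
If $j \ge 2$, then $Y \cap (x + C)$ has at most one element $x^* \neq x$ of level~$j$. If $x^*$ exists, then $j \ge 3$ and $x^*_P \in \{-x_P, \, -x_P + b\}$.
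\item \label{SplitLem-E}
$x_H \in E$.
\item \label{SplitLem-chain}
If $j \ge 2$, then $E_r$ is invariant for $0 \le r < j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the group of automorphisms of~$D$ given by multiplication by odd integers $m \equiv 1 \pmod{|H|}$. This is a $2$-group, and it permutes the basic sets. So an element of~$M$ that maps some element of~$Y$ into~$Y$ belongs to the stabilizer~$M_Y$. For $j \ge 2$, choose $\mu_j \in M$ with $m \equiv 1 + 2^{j-1} \pmod{2^j}$. It adds~$b$ to each element of level~$j$, and fixes each element of smaller level.

\pref{SplitLem-level}
Since $x$ is split, we have $\mu_j \notin M_Y$. Hence, all elements of level~$j$ in~$Y$ are split, and $Y$ has no elements of smaller level. The same reasoning shows that a split element of larger level would exclude $x$ from~$Y$.

\pref{SplitLem-star}
The elements of level~$j$ in $x + C$ form a single $M$-orbit, so those that lie in~$Y$ form the $M_Y$-orbit of~$x$. The image of~$M_Y$ in $(\ZZ/2^j\ZZ)^\times$ does not contain $1 + 2^{j-1}$. So it is trivial if $j = 2$. If $j \ge 3$, it intersects the cyclic group of units $\equiv 1 \pmod 4$ trivially, so it is $\{1\}$, $\{1,-1\}$, or $\{1, -1 + 2^{j-1}\}$.

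\pref{SplitLem-E}
If $j \le 1$, then, by~\pref{SplitLem-level}, all split elements of~$Y$ have level~$\le 1$. So the invariant set $Y^{[2]}$ is contained in~$H$, and therefore in~$E$. This implies $x_H \in E$.

Now assume $j \ge 2$. Let $\zeta$ be a primitive $|C|$th root of unity, and let $\chi \colon P \to \langle \zeta \rangle$ be a character that is injective on~$C$. Extend it to a ring homomorphism
\[ \chi \colon \ZZ[D] \to \ZZ[\zeta][H], \qquad [y] \mapsto \chi(y_P) \, [y_H] . \]
Let $I$ be the set of $H$-components of the split elements of~$Y$. Since $\chi(b) = -1$, the other elements of~$Y$ cancel in pairs, so $\chi(Y) = \sum_{h \in I} \theta_h [h]$, where each $\theta_h$ is a sum over an $M_Y$-orbit, as in~\pref{SplitLem-star}. Thus, every~$\theta_h$ is a Galois conjugate of $\theta = \theta_{x_H}$. Also, $\theta \neq 0$: letting $\omega = \chi(x_P)$, either $\theta = \omega$, or $\theta = \omega \pm \omega^{-1}$ and $\omega$ has order at least~$8$.

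The ring $\ZZ[\zeta]$ has a unique prime~$\mathfrak p$ over~$2$, and its residue field has order~$2$. Therefore, in the localization at~$\mathfrak p$, we have $\theta'/\theta \equiv 1 \pmod{\mathfrak p}$ for every Galois conjugate~$\theta'$ of~$\theta$. For $\mu \in M$, the element $\chi(\mu Y)$ is obtained by applying a Galois automorphism to the coefficients of~$\chi(Y)$. Hence, if we let $k = |M|$ and $Z = \prod_{\mu \in M} \mu Y \in \ZZ[D]$, then
\[ \theta^{-k} \chi(Z) \equiv \Bigl( \sum_{h \in I} [h] \Bigr)^{k} \equiv \sum_{h \in I} [kh] \pmod{\mathfrak p} . \]
So the coefficient of $[k x_H]$ in $\chi(Z)$ is nonzero. This implies there is some $y \in k x_H + P$, such that $y$ and $y + b$ have different coefficients in~$Z$. Since $Z$ is in the Schur ring, $y$ is a split element of its basic set. Since $Z$ is fixed by~$M$, the level of~$y$ is at most~$1$. By the case already proved, $k x_H \in E$. So $x_H \in E$.

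\pref{SplitLem-chain}
By \pref{SplitLem-level} and~\pref{SplitLem-E}, the set $Y^{[2]}$ consists of elements of level $j - 1$ in $E + C$. Therefore
\[ E_{j-1} = E + \langle Y^{[2]} \rangle \quad \text{and} \quad E_{j-2} = E + \langle Y^{[2]} + Y^{[2]} \rangle \]
are invariant. This suffices if $j \le 3$. If $j \ge 4$, then $4 x_P \neq b$, so \pref{SplitLem-star} implies $2x + b \notin Y^{[2]}$. Then $2x$ is a split element of its basic set, and has level $j - 1$, so induction applies.
\end{proof}

\section{A crucial proposition} \label{OrbitSect}

For cyclic groups of twice odd order, a result of the following type was proved by Hujdurovi\'c and Kov\'acs \cite[Thm.~1.4]{HK}.

\begin{prop} \label{OrbitProp}
If condition~\pref{Main-period} of Theorem~\ref{Main} does not hold, then $O \subseteq \{a, a+b\}$.
\end{prop}

\begin{proof}
Since $X$ is twin-free, $T$ has split elements. Each of them is also a split element of its basic set.

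\medskip \noindent \textbf{Case 1.} \emph{Assume $E_1$ is not invariant.}
By Lemma~\ref{SplitLem}, all split elements of all basic sets lie in $E_1 + \langle a \rangle$.

Let $F$ be the basic set that contains~$b$, and let $N = \langle F \rangle$. Since $F \subseteq G \setminus E$, the set of split elements of~$F$ is exactly $F \cap (b + E)$. Write this set as $b + R$, with $R \subseteq E$. Then $2R = F^{[2]}$ is invariant, so $R$ is invariant, by Fact~\ref{Facts}\pref{Facts-mult}. The invariant subgroup $\rad(F \cup R)$ contains~$b$, so it contains~$N$. Since $F \cup R \subseteq N$, this means $F \cup R = N$, so
\[ F = N \setminus E . \]
Also, $N + E$ is invariant, so it properly contains~$E_1$. Hence $|N + E : E| \ge 4$.

We claim that either $a + E$ or $a + b + E$ is invariant. For $h \in F$, let $d_h$ be the difference of the indicator functions of $T$ and $T + h$, and let $\sigma(h)$ be the set of cosets of~$E$ on which $d_h$ is not identically zero. We have
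\[ \sigma(b) = \{a + E, \ a + b + E\} \quad \text{and} \quad \sigma \bigl( \gamma(h) \bigr) = \gamma \bigl( \sigma(h) \bigr) \text{ for $\gamma \in A_0$} . \]
So the sets $\sigma(h)$ are the edges of a graph~$\Sigma$ (with no isolated vertices), and $A_0$ is transitive on these edges. We now show that each of them meets~$\sigma(b)$.
\begin{itemize}
\item Suppose $h \in b + E$. Then $b$ is a multiple of~$h$. Translation by~$b$ does not fix $T \cap (a + E_1)$, so neither does translation by~$h$. Thus $\sigma(h)$ meets~$\sigma(b)$.
\item Suppose $h \notin b + E$, so the cosets $a + E_1$ and $a + h + E_1$ are distinct. We have
\[ d_h(x) - d_h(x - b) = d_b(x) - d_b(x - h) , \]
and the right-hand side takes a nonzero value on each of these two cosets. So one end of $\sigma(h)$ is contained in $a + E_1$, and the other is contained in $a + h + E_1$.
\end{itemize}
Therefore $\Sigma$ has more than one edge, and (by edge-transitivity) any two of its edges meet. So it is a star or a triangle. The centre of a star is an invariant coset that belongs to~$\sigma(b)$, as claimed.

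Suppose $\Sigma$ is a triangle. Its third vertex is contained in $a + h + E_1$ for every $h \in N \setminus E_1$, so $(N + E)/E$ has order~$4$. This group is cyclic, because $C$ is cyclic. The three vertices of~$\Sigma$ lie in the coset $a + N + E$, which is therefore invariant. So the fourth coset of~$E$ in $a + N + E$ is invariant. It has the form $a + h + E$, with $h \in N \setminus E_1$, so adding it to itself yields $b + E$. This contradicts the assumption of Case~1, and completes the proof of the claim.

If $a + E$ is invariant, then Corollary~\ref{ChainCor}\pref{ChainCor-P}, applied to $E < E + \langle a \rangle$, shows that $O = \{a\}$. So we may assume that $W = a + b + E$ is invariant. The split elements of~$T$ that are not in~$W$ lie in $a + E$, so the inclusion
\begin{equation} \label{Almost}
(T \setminus W) + h \subseteq T \cup W
\end{equation}
holds for $h = b$. By invariance, it holds for all $h \in F$. Now let $e \in N \cap E$ and $y \in T \setminus W$. Since $F$ meets at least three cosets of~$E$, there is some $h \in F$ with $y + h \notin W$. Applying \eqref{Almost} to~$h$, and then to $e - h \in F$, gives $y + e \in T \cup W$. So \eqref{Almost} holds for all $h \in N$. Since $W + a \subseteq G_1$ and $|N| \ge 4$, condition~\pref{Main-period} holds with $j = 1$ and $Q = N$. This is a contradiction.

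\medskip \noindent \textbf{Case 2.} \emph{Assume $E_1$ is invariant.}
Let $Y$ be a basic set in~$T$ that has a split element. If $Z$ is a coset of~$E_1$ that meets~$Y$, then
\[ \rad(Y \cap Z) = \{\, h \in E_1 \mid (Y + h) \cap Z = Y \cap Z \,\} . \]
Each $\gamma \in A_0$ maps this set onto $\rad \bigl( Y \cap \gamma(Z) \bigr)$, so its order is independent of~$Z$. The order is odd if and only if $Z$ contains a split element of~$Y$. Therefore, every element of~$Y$ is congruent to a split element, modulo~$E_1$.

If the split elements of~$Y$ have level~$\le 1$, this implies $Y \subseteq a + E_1$. Then $E < E_1 < E_1 + \langle a \rangle$ is a chain of invariant subgroups, so Corollary~\ref{ChainCor}\pref{ChainCor-P} tells us that $O \subseteq \{a, a + b\}$.

We may now assume that each such~$Y$ is contained in $P + E$, and consists of elements of a single level~$\ge 2$. If this level is the same for all~$Y$, then condition~\pref{Main-period} holds with $Q = \langle b \rangle$. So there are two such basic sets, $Y$ and~$Y'$, with levels $2 \le i < j$. Fix $x \in Y$ and $x' \in Y'$, and let $v = x_P$ and $u = x'_P$. By Lemma~\ref{SplitLem}\pref{SplitLem-chain}, the subgroups
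\[ E < E_1 < \cdots < E_i < E_i + \langle Y \rangle = E_i + \langle a \rangle \]
are invariant, so $O \subseteq a + C_i$. The invariant subgroup $E + \langle Y \rangle = E + \langle v \rangle$ contains $a + (C_i \setminus C_{i-1})$, but does not contain~$a$. Therefore
\[ O \subseteq a + C_{i-1} . \]

Given $\gamma \in A_0$, let $\tau = \gamma t_a \gamma^{-1}$ and $\rho(y) = \tau(y) - y$. Then $\rho$ takes its values in~$O$, and $\rho(0) = \gamma(a)$. By Corollary~\ref{ChainCor}\pref{ChainCor-commute}, $\rho$ is constant on cosets of~$E$. So, for all $y \in D$,
\[ x' + \rho(y + u) - \rho(y) = \tau(y + x') - \tau(y) \in Y' \cap (x' + C_{i-1}) . \]
By Lemma~\ref{SplitLem}\pref{SplitLem-star}, any element of $Y' \cap (x' + C)$ other than~$x'$ differs from~$x'$ by an element of order $2^{j-1} > |C_{i-1}|$. Hence $\rho(y + u) = \rho(y)$.

Applying the same calculation to~$Y$ shows that $\rho(y + v) - \rho(y)$ has at most one nonzero value~$d$, and that $d$ has order at least~$4$ if it exists. However, $2v \in \langle u \rangle$, so
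\[ \bigl( \rho(y + 2v) - \rho(y + v) \bigr) + \bigl( \rho(y + v) - \rho(y) \bigr) = 0 . \]
Since $d$ and $2d$ would be nonzero, both summands vanish. Thus $\rho$ is constant on the subgroup $\langle u, v \rangle$, which contains~$O$. Therefore
\[ 0 = \tau \bigl( \tau(0) \bigr) = \rho(0) + \rho \bigl( \rho(0) \bigr) = 2 \rho(0) = 2 \gamma(a) , \]
so $\gamma(a) \in \{a, a + b\}$.
\end{proof}

\section{Proof of the main theorem} \label{PfSect}

If $\delta \colon G \to \{0,1\}$ is the indicator function of a union~$\Delta$ of cosets of~$K$, then
\begin{equation} \label{Adj}
\text{$x$ is adjacent to~$y$ in $X^\Delta$} \quad \iff \quad y - x + \delta(y) \, b \in S .
\end{equation}

($\Leftarrow$) The constructions are adapted from \cite[Thm.~3.2 and Prop.~3.7]{HMM}.

Assume~\pref{Main-period}. Let $U = H + \langle g + a \rangle$, where $g \in C$ has order~$2^j$. Then $U \cap (G + a) = G_j + a$, so $(T \setminus U) + Q \subseteq T \cup U$. There is a nonzero $q \in Q \setminus G_j$, for otherwise $2Q = 0$, which implies $|Q| = 2$ and $j = 1$. Let $\gamma$ add $q$ to each element of~$U$, subtract $q$ from each element of $U + q$ if $q \notin U$, and fix everything else. Then $\gamma$ permutes the cosets of~$U$, and acts on each of them as translation by an element of~$Q$. So $\gamma(y) - \gamma(x) = y - x$ if $y - x \in U$, whereas
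\[ \gamma(y) - \gamma(x) \in \bigl( (T \setminus U) + Q \bigr) \setminus U \subseteq T \quad \text{if $y - x \in T \setminus U$} . \]
Hence $\gamma \in A$. It moves~$0$ and fixes~$a$, so it does not commute with~$t_a$.

Assume~\pref{Main-switch}, and let $\alpha \colon X \to X^\Delta$ be an isomorphism. For $x \in G$, define
\begin{equation} \label{Lift}
\gamma(x) = \alpha(x) \quad \text{and} \quad \gamma(x + a) = \alpha(x) + a + \delta \bigl( \alpha(x) \bigr) \, b .
\end{equation}
Then $\gamma \in A$, by~\eqref{Adj}. Since $\Delta \neq \emptyset$, it does not commute with~$t_a$.

($\Rightarrow$) Assume that $X$ is unstable and that \pref{Main-period} does not hold. If $|G|$ were odd, then Lemma~\ref{OddLem} would apply to every element of~$A_0$, so $X$ would be stable. Hence $|G|$ is even, and Proposition~\ref{OrbitProp} gives $O = \{a, a + b\}$. Then $\{b\} = (O + O) \setminus \{0\}$ is invariant, so $t_b$ is central in~$A$.

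Every conjugate~$\tau$ of~$t_a$ has the form
\begin{equation} \label{Conj}
\tau(y) = y + a + \delta(y) \, b, \quad \text{where $\delta \colon D \to \{0,1\}$} .
\end{equation}
We have $\delta(y + b) = \delta(y)$ because $t_b$ is central, and then $\delta(y + a) = \delta(y)$ because $\tau^2 = 1$. For $s \in S \setminus (S + b)$, the fact that $\tau(y + s + a) - \tau(y) \in T$ implies $\delta(y + s) = \delta(y)$. So $\delta$ is constant on each coset of $K + \langle a \rangle$.

Now choose $\gamma \in A_0$ with $\gamma(a) = a + b$. Let $\tau = \gamma t_a \gamma^{-1}$, let $\Delta = G \cap \delta^{-1}(1)$, and let $\alpha$ be the restriction of~$\gamma$ to~$G$. Then $\Delta$ is a union of cosets of~$K$ that contains~$0$. Since $\gamma t_a = \tau \gamma$, formula~\eqref{Lift} holds, so we see from~\eqref{Adj} that $\alpha$ is an isomorphism from $X$ to~$X^\Delta$. \qed

\section{Circulant graphs} \label{CircSect}

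Passing from $\Delta$ to all of~$G$ uses the structure theory of Schur rings over cyclic groups, which is due to K.\,H.\,Leung and S.\,H.\,Man \cite{LM} and to S.\,Evdokimov and I.\,Ponomarenko \cite{EP03}. As stated in \cite[Thm.~4.1]{EP13}, every such ring is either a nontrivial generalized wreath product, or the tensor product of a normal Schur ring and Schur rings of rank~$2$. In our terminology, this has the following consequence. (In the next two results, $D$ and~$A$ are not those of Notation~\ref{Notn}.)

\begin{thm}[{cf.\ \cite[Thm.~4.1]{EP13}}] \label{Structure}
Let $A$ be a group of permutations of a finite cyclic group~$D$ that contains the translations. Then either:
\begin{enumerate}
\item \label{Structure-wreath}
there are invariant subgroups $L \subseteq U$, with $L \neq 0$ and $U \neq D$, such that every basic set outside~$U$ is a union of cosets of~$L$, or
\item \label{Structure-tensor}
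$D = D_0 \times D_1 \times \cdots \times D_s$, where each $D_i$ is invariant, such that
\begin{enumerate}
\item every basic set has the form $Y_0 \times Y_1 \times \cdots \times Y_s$, where $Y_i$ is $\{0\}$ or $D_i \setminus \{0\}$ for $i \ge 1$, and
\item every element of~$A_0$ acts on $D/(D_1 \times \cdots \times D_s)$ as a group automorphism.
\end{enumerate}
\end{enumerate}
\end{thm}

The permutation constructed in the next proof is a ``generalized multiplier'' in the sense of M.\,Muzychuk \cite{Muzychuk}. Compatible systems of multipliers on sections also appear in~\cite{EP16}.

\begin{lem} \label{Straighten}
Let $D$ and~$A$ be as in Theorem~\ref{Structure}, and let $\gamma \in A_0$. There is a permutation~$f$ of~$D$, such that:
\begin{enumerate}
\item \label{Straighten-product}
$f$ is the direct product of permutations of the Sylow subgroups of~$D$,
\item \label{Straighten-agree}
if $\gamma$ acts on a subgroup~$U$ as multiplication by an integer~$m$ prime to~$|D|$, then so does~$f$, and
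\item \label{Straighten-basic}
$f(y) - f(x)$ is in the same basic set as $y - x$, for all $x,y \in D$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a triple $(U,L,m)$ \emph{linear} if $L \subseteq U$ are subgroups of~$D$, the integer~$m$ is prime to~$|D|$, and $\gamma(x) \equiv mx \pmod L$ for all $x \in U$. For example, $(D,D,1)$ is linear.

Let $g$ generate the Sylow $p$-subgroup of~$D$, of order~$p^e$, and let $g_i = p^i g$ for $0 \le i < e$. Among the linear triples with $g_i \in U$, choose $(U_i,L_i,m_i)$ so that $L_i \cap \langle g \rangle$ is as small as possible. If $(U,L,m)$ is any linear triple with $g_i \in U$, then
\begin{equation} \label{Compat}
(m_i - m) g_i \in (L_i + L) \cap \langle g \rangle \subseteq L ,
\end{equation}
because the subgroups of~$\langle g \rangle$ form a chain. Define
\[ f_p \Bigl( \sum_i x_i g_i \Bigr) = \sum_i m_i x_i g_i \qquad \text{for $0 \le x_i < p$} . \]
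Suppose $x, y \in \langle g \rangle$ are distinct, and let $k$ be minimal with $x_k \neq y_k$. Then $y - x$ and $f_p(y) - f_p(x)$ both generate~$\langle g_k \rangle$. If $(U,L,m)$ is linear and $y - x \in U$, then $g_i \in U$ for all $i \ge k$, so \eqref{Compat} implies $f_p(y) - f_p(x) \equiv m(y - x) \pmod L$.

Let $f$ be the direct product of the permutations~$f_p$. For all $x,y \in D$, the elements $f(y) - f(x)$ and $y - x$ generate the same subgroup, and
\begin{equation} \label{Linear}
f(y) - f(x) \equiv m(y - x) \pmod L
\end{equation}
whenever $(U,L,m)$ is linear and $y - x \in U$. Since $f(0) = 0$, this establishes \pref{Straighten-product} and~\pref{Straighten-agree}.

For~\pref{Straighten-basic}, let $Y$ be the basic set that contains $y - x$. Choose invariant subgroups $L \subseteq U$ with $Y \subseteq U$ and $Y + L = Y$, such that $|U:L|$ is minimal. Apply Theorem~\ref{Structure} to the group induced on~$U/L$ by the setwise stabilizer of~$U$. Its basic sets are the images of the basic sets in~$U$. Alternative~\pref{Structure-wreath} would allow us to shrink~$U$ or enlarge~$L$, so we have
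\[ U/L = D_0 \times \cdots \times D_s \quad \text{and} \quad Y/L = Y_0 \times \cdots \times Y_s , \]
as in alternative~\pref{Structure-tensor}. In particular, there is a linear triple $(U,L',m)$ with $L'/L = D_1 \times \cdots \times D_s$.

Let $z = f(y) - f(x)$. Since $\langle z \rangle = \langle y - x \rangle$, we know that $z \in U$, and that the $D_i$-component of $z + L$ is in~$Y_i$ for $i \ge 1$. By~\eqref{Linear}, $z$ is congruent modulo~$L'$ to the element $\gamma(y - x)$ of~$Y$, so the $D_0$-component is in~$Y_0$. Therefore $z \in Y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Circulant}]
Assume that $X$ is unstable and that condition~\pref{Main-period} of Theorem~\ref{Main} does not hold. We must show $X \iso \Cay(G;S+b)$. Let $\gamma$, $\alpha$, and~$\delta$ be as in the last paragraph of Section~\ref{PfSect}.

First, assume $|G:K|$ is a power of~$2$. Conjugation by~$\gamma$ interchanges the conjugates of~$t_a$ that map $0$ to~$a$ with those that map $0$ to $a + b$, so the total number of conjugates is even. By~\eqref{Conj}, conjugation by translations gives an action of the $2$-group $G/K$ on this set. It fixes~$t_a$, so it must fix another conjugate, which can only be $t_{a+b}$. Since translations commute with~$t_a$, we may therefore choose $\gamma \in A_0$ so that $\gamma t_a \gamma^{-1} = t_{a+b}$. Then $\Delta = G$.

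Now assume $G$ is cyclic. Let $r$ be an odd prime that does not divide~$|G|$, so $\widehat G = G \times \ZZ_r$ is cyclic. Let $S' = S \setminus (S + b)$ and $S'' = S \cap (S + b)$, and define
\[ W' = \bigl( S' \times \{1\} \bigr) \cup \bigl( (S' + b) \times \{-1\} \bigr) \quad \text{and} \quad W'' = S'' \times \ZZ_r . \]
Let $\widehat A$ be the group of permutations that preserve both of the digraphs $\Cay(\widehat G; W')$ and $\Cay(\widehat G; W'')$. We claim that $\widehat A$ contains the permutation
\[ \widehat\alpha(x,z) = \bigl( \alpha(x), \, (-1)^{\delta(\alpha(x))} z \bigr) . \]
Indeed, $\alpha$ is an isomorphism from $X$ to~$X^\Delta$ that commutes with~$t_b$. So, by~\eqref{Adj}, each of the sets $S'$, $S' + b$, and~$S''$ contains $y - x$ if and only if it contains
\[ \alpha(y) - \alpha(x) + \delta \bigl( \alpha(y) \bigr) \, b . \]
Since $S'' + b = S''$, this shows that $\widehat\alpha$ preserves the second digraph. If $y - x$ is in $S'$ or $S' + b$, then $\alpha(y) - \alpha(x) \in K$, so $\delta(\alpha(x)) = \delta(\alpha(y))$. Since $W'$ is fixed by the map $(s,z) \mapsto (s + b, -z)$, it follows that $\widehat\alpha$ also preserves the first digraph.

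Since $\alpha(0) = 0$ and $\delta(0) = 1$, the permutation~$\widehat\alpha$ acts on $\{0\} \times \ZZ_r$ as multiplication by~$-1$. So Lemma~\ref{Straighten} provides an element of~$\widehat A$ of the form
\[ (x,z) \mapsto \bigl( \beta(x), -z \bigr) , \]
where $\beta$ is a permutation of~$G$. If $y - x \in S''$, then $\beta(y) - \beta(x) \in S''$. If $y - x \in S'$, then $\bigl( \beta(y) - \beta(x), -1 \bigr) \in W'$, so $\beta(y) - \beta(x) \in S' + b$. Since $S + b = (S' + b) \cup S''$ has the same cardinality as~$S$, we conclude that $\beta$ is an isomorphism from~$X$ to $\Cay(G; S + b)$.
\end{proof}

\end{document}
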